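\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Harmonic and multiply perfect numbers\\ with a given number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $k\geq 3$ there are only finitely many harmonic seeds with $k$ distinct prime factors, which answers a question of Goto and Shibata. Each of them is smaller than $\exp(10^{12}k^44^k)$. The same bound holds for every multiply perfect number, even or odd, that has no even perfect number as a unitary divisor. Both results follow from an extension of Heath-Brown's bound for odd solutions of $\sigma(n)/n=a/b$ to even solutions. It makes the finiteness theorem of Kanold and Pomerance explicit, with polynomial dependence on $a$ and $b$.
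\end{abstract}

\section*{Introduction}

Let $\sigma(n)$, $\tau(n)$ and $\omega(n)$ denote the sum of the divisors, the number of divisors and the number of distinct prime factors of $n$. Dickson \cite{Dic13} proved that only finitely many odd perfect numbers have a given value of $\omega(n)$. We describe two problems that grew out of this theorem, and then the method that we use for both.

\smallskip

\textbf{Harmonic numbers:}
A number $n$ is \emph{harmonic} if the harmonic mean $H(n)=n\tau(n)/\sigma(n)$ of its divisors is an integer. Ore \cite{Ore48} observed that perfect numbers are harmonic and that prime powers are not. Pomerance and Callan showed that the harmonic numbers with two prime factors are exactly the even perfect numbers, see \cite{Cal92}. Many harmonic numbers arise from smaller ones by adjoining new prime powers, as $140$ arises from $28$. Cohen and Sorli \cite{CS98} called the remaining ones \emph{seeds}. For tables see \cite{GO07}.

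Goto and Shibata \cite{GS04} asked whether there are infinitely many seeds with three prime factors, the known ones being $270$, $672$ and $6200$, and they asked the same for four or more prime factors. Finiteness was known when $H(n)$ is fixed instead of $\omega(n)$ \cite{Kan57}, and for the unitary analogue of the problem \cite{Got07}. We prove that the number of seeds is finite for every value $\omega(n)\geq3$ (Thm.~A). Consequently, Mersenne primes are the only possible source of infinitely many harmonic numbers with boundedly many prime factors (Cor.~\ref{mersenne}).

\smallskip

\textbf{Multiply perfect numbers:}
Suppose that $\sigma(n)/n=a/b$ and $\omega(n)=k$. Kanold \cite{Kan56} proved that for fixed $a/b$ and $k$ there are only finitely many solutions without an even perfect unitary divisor. Pomerance \cite{Pom77} made this effective by means of Baker's method, and gave an explicit bound for odd perfect numbers. For odd $n$, Heath-Brown \cite{HB94} obtained the much stronger estimate $n<(4b)^{4^k}$. Nielsen \cite{Nie03} improved it to $n<(b+1)^{4^k}$, and further refinements are in \cite{Nie15,Sto24}.

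These estimates depend on $n$ being odd, whereas every known multiply perfect number above $1$ is even. As far as we know, no explicit bound has been published for even $n$. We show that a bound of Heath-Brown's shape holds in the full generality of Kanold's theorem (Thms.~B and C). The uniformity in $a/b$ is what we need for harmonic numbers, since their abundancy $\tau(n)/H(n)$ varies with $n$.

\smallskip

\textbf{Diophantine approximation:}
If unit fractions add up to one, then every tail of the sum is at least the product of the preceding terms. This integrality argument lies behind the Sylvester-type bounds for the denominators, see \cite{Cur22} and \cite[Sect.~5]{Nil07}. Heath-Brown's proof uses a multiplicative version of it. There the factors lie on both sides of $1$, so a tail may cancel completely, and then integrality says nothing. This cannot happen for odd $n$, but it does happen for even $n$.

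We attach a diagonally dominant integer matrix to a tail that cancels. Inverting this matrix eliminates all primes except $2$ and one Fermat prime (Prop.~\ref{approx}). A single linear form in two logarithms then restores the missing inequality (Thm.~\ref{product}). The idea of applying linear forms in logarithms to the even case is Pomerance's \cite{Pom77}.

\smallskip

\textbf{Organization of the paper:}
Sections 1 and 2 state the results. Section 3 treats the tails that do not cancel, and Section 4 those that do. Section 5 combines the two cases into one system of inequalities. Section 6 deduces Theorems A, B, C and their corollaries.

\smallskip

\textbf{Remark:}
For odd harmonic numbers, finiteness already follows from Heath-Brown's theorem, so the new content concerns even numbers. Our bound is too large to decide whether $270$, $672$ and $6200$ are the only seeds with three prime factors. The only deep result we use is Matveev's, which is stated as Theorem \ref{matveev}.

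\section{The main results, harmonic numbers}

\emph{Throughout, $n>1$ is an integer, $k:=\omega(n)$, and}
\[L_k:=10^{12}\,k^4\,4^k .\]
Logarithms are natural, and $v_p$ is the $p$-adic valuation.

\begin{definition}
A divisor $d$ of $n$ is \emph{unitary} if $\gcd(d,n/d)=1$. We call $n$ \emph{primitive} if none of its unitary divisors is an even perfect number. A harmonic number $n$ is a \emph{seed} if it has no harmonic unitary divisor $d$ with $1<d<n$.
\end{definition}

By the Euclid--Euler theorem, the even perfect numbers are the numbers $2^{\ell-1}(2^\ell-1)$ with $2^\ell-1$ prime. They have two prime factors and harmonic mean $\ell$. Hence every seed with $k\geq3$ is primitive.

\begin{thmA}
Every primitive harmonic number $n$ satisfies $n<\exp(L_k)$. In particular, for each $k\geq3$ there are only finitely many harmonic seeds with $k$ distinct prime factors.
\end{thmA}

The other harmonic numbers are controlled by their perfect part:

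\begin{corollary}\label{mersenne}
Fix $k\geq2$. All but finitely many harmonic numbers with $k$ distinct prime factors have the form
\[2^{\ell-1}(2^\ell-1)\,m ,\]
where $2^\ell-1$ is prime, $m$ is coprime to $2(2^\ell-1)$, and $m\ll_k \ell^{\,4^{k-1}}$. There are infinitely many harmonic numbers with at most $k$ distinct prime factors if and only if there are infinitely many Mersenne primes.
\end{corollary}

\section{The main results, prescribed abundancy}

Recall that $n$ is \emph{multiply perfect} if $n$ divides $\sigma(n)$. A multiply perfect number that is not primitive is an even perfect number times a coprime odd number $m$ with $m\mid\sigma(m)$. So it suffices to consider primitive ones.

\begin{thmB}
Every primitive multiply perfect number $n$ satisfies $n<\exp(L_k)$.
\end{thmB}

For an arbitrary abundancy we have:

\begin{thmC}
Let $n$ be primitive, and let $\sigma(n)/n=a/b$ in lowest terms. Then
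\[n<\max\left\{(4ka)^{4^k},\ \exp(L_k)\right\}.\]
In particular, every primitive $n\geq\exp(L_k)$ satisfies
\[\gcd(n,\sigma(n))<4k(k+1)\,n^{1-4^{-k}} .\]
\end{thmC}

Primitivity cannot be dropped from Theorems A, B, C unless there are only finitely many Mersenne primes.

Pollack \cite{Pol11} combined Nielsen's bound with an argument of Wirsing \cite{Wir59} to show that at most $4^{k^2}$ odd perfect numbers have $k$ prime factors. The same argument now applies without a parity condition:

\begin{corollary}\label{count}
Let $k\geq2$. Among the primitive numbers with $k$ distinct prime factors, at most $4^{k^2+O(k\log k)}$ are multiply perfect, and at most $16^{k^2+O(k\log k)}$ are harmonic.
\end{corollary}

\section{Tails of the abundancy}

Write $n=\prod_p p^{e_p}$ and $\sigma(n)/n=a/b$ in lowest terms. For $p\mid n$ put $y_p:=p^{e_p+1}$. Then
\begin{equation}\label{euler}
\frac ab=\prod_{p\mid n}\frac{p}{p-1}\cdot\frac{y_p-1}{y_p},
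\qquad\text{and}\qquad 1<\frac ab<\prod_{i=1}^k\frac{i+1}{i}=k+1 .
\end{equation}

\begin{definition}
Let $z_1<\dots<z_{2k}$ be the numbers $p$ and $y_p$, for $p\mid n$, in increasing order. Put
\[\rho_j:=\begin{cases} z_j/(z_j-1)&\text{if $z_j$ is prime,}\\ (z_j-1)/z_j&\text{otherwise.}\end{cases}\]
For $1\leq j\leq 2k$, the $j$-th \emph{tail} is $R_j:=\rho_j\rho_{j+1}\cdots\rho_{2k}$. We say that it \emph{cancels} if $R_j=1$.
\end{definition}

Thus $R_1=a/b$. The next lemma is a form of the basic step in \cite{HB94}.

\begin{lemma}\label{tail}
If $R_j\neq1$, then $z_j\leq 4ka\,z_1\cdots z_{j-1}$.
\end{lemma}

\begin{proof}
We have $R_j=(a/b)(\rho_1\cdots\rho_{j-1})^{-1}$. So $R_j$ is a quotient of two distinct positive integers, each at most $a z_1\cdots z_{j-1}$. Hence
\[\frac1{a z_1\cdots z_{j-1}}\leq|\log R_j|\leq\sum_{i\geq j}\frac1{z_i-1}\leq\frac{4k}{z_j}.\qedhere\]
\end{proof}

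\begin{example}\label{ex}
The seed $672=2^5\cdot3\cdot7$ has abundancy $3$, and $(z_1,\dots,z_6)=(2,3,7,9,49,64)$. Since $\rho_1\rho_2=3$, the third tail cancels. Grouping its factors by the primes $2,3,7$ gives
\[R_3=\frac{63}{64}\cdot\frac89\cdot\frac87=1 .\]
\end{example}

\section{Cancelling tails and Fermat primes}

\emph{In this section we fix an index $j$ with $R_j=1$.}

\begin{definition}
Let $T$ be the set of primes $p\mid n$ with $y_p\geq z_j$. We call $p\in T$ \emph{open} if $p<z_j$. For $p\in T$ put
\[\xi_p:=\begin{cases}(y_p-1)/y_p&\text{if $p$ is open,}\\ \sigma(p^{e_p})/p^{e_p}&\text{otherwise.}\end{cases}\]
\end{definition}

So $\xi_p$ collects the factors of $R_j$ that belong to $p$. It is less than $1$ exactly when $p$ is open, and
\begin{equation}\label{xi}
\prod_{p\in T}\xi_p=1,\qquad |\log\xi_p|\leq\frac1{z_j-1}.
\end{equation}
In lowest terms, $\xi_p$ has denominator $p^{d_p}$ with $d_p\in\{e_p,e_p+1\}$. By (\ref{xi}), all prime factors of the numerators therefore lie in $T$, and
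\begin{equation}\label{rows}
\sum_{p\in T\setminus\{q\}}v_q(\xi_p)=d_q=-v_q(\xi_q)\qquad(q\in T).
\end{equation}
Every term of the sum on the left is nonnegative.

\begin{lemma}\label{fermat}
The prime $2$ is open. In particular, $n$ is even. If $n$ is primitive, then some prime $f=2^h+1$ with $h\geq1$ is open as well.
\end{lemma}

\begin{proof}
The set $T$ is not empty, so by (\ref{xi}) it contains an open prime. If $p$ is open, then $p-1$ divides the numerator $y_p-1$ of $\xi_p$. Hence the prime factors of $p-1$ lie in $T$. They are smaller than $p$, so they are open too. It follows that the least open prime is $2$, and that the next one, if there is one, has the form $2^h+1$.

Suppose that $2$ is the only open prime. Then the even unitary divisor $m=\prod_{p\in T}p^{e_p}$ of $n$ satisfies $\sigma(m)/m=2\prod_{p\in T}\xi_p=2$. So $n$ is not primitive.
\end{proof}

From now on let $n$ be primitive, and let $f$ be as in Lemma \ref{fermat}. By (\ref{rows}), the matrix $(v_q(\xi_p))_{q,p\in T}$ has row sums zero. We delete the row and the column of the prime $2$, and set
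\[W:=\bigl(v_q(\xi_p)\bigr)_{q,p\in T\setminus\{2\}} .\]

\begin{lemma}\label{regular}
If $z_j>2k$, then $\det W\neq0$.
\end{lemma}

\begin{proof}
Suppose that $Wc=0$ for a real vector $c\neq0$, and put $c_2:=0$. Let $I$ be the set of $p\in T$ for which $|c_p|$ is maximal. Then $2\notin I$. For $q\in I$, the equation $Wc=0$ and (\ref{rows}) give
\[d_q|c_q|\leq\sum_{p\in T\setminus\{q\}}v_q(\xi_p)\,|c_p|\leq d_q|c_q| .\]
So equality holds throughout, which forces $v_q(\xi_p)=0$ for all $p\in T\setminus I$.

Consider $g:=\prod_{p\in I}\xi_p$. By (\ref{rows}) we now have $v_q(g)=0$ for all $q\in I$. No other prime occurs in the denominator of a factor of $g$, so $g$ is a positive integer. By (\ref{xi}),
\[|\log g|\leq \frac{k}{z_j-1}\leq\frac12<\log2 ,\]
and hence $g=1$. Some factor $\xi_p$ of $g$ is therefore less than $1$, so $p$ is open. Since $p$ is odd, the numerator $y_p-1$ is even. All factors of $g$ have odd denominators, so $g$ is even. This is a contradiction.
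\end{proof}

The size of the minors of $W$ is governed by
\[B:=2^k\tau(n)=\prod_{p\mid n}2(e_p+1).\]
This number depends only on the exponents of $n$, and not on its prime factors.

\begin{proposition}\label{approx}
If $z_j>2k$, then there are integers $u,v$ with $1\leq u\leq B$ and
\[|u\log f-v\log2|\leq\frac{2kB}{z_j}.\]
\end{proposition}

\begin{proof}
By (\ref{rows}), the absolute values of the entries in row $q$ of $W$ add up to at most $2d_q\leq2(e_q+1)$. So every minor of $W$ has absolute value at most $B$. Put $u:=|\det W|$. Then $1\leq u\leq B$ by Lemma \ref{regular}.

By Cramer's rule there is an integer vector $c$, with all $|c_p|\leq B$, such that $Wc$ has the entry $u$ at $f$ and the entry $0$ elsewhere. No prime outside $T$ occurs in any $\xi_p$. Therefore
\[\prod_{p\in T\setminus\{2\}}\xi_p^{\,c_p}=f^u\,2^{-v}\]
for some integer $v$. By (\ref{xi}), the logarithm of the left side has absolute value at most $kB/(z_j-1)\leq2kB/z_j$.
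\end{proof}

In Example \ref{ex} we have $f=3$ and $u=2$, and the construction yields the approximation $3^2\approx2^3$.

\section{A product inequality for all indices}

The aim of this section is the following result, in which the tails no longer appear. Put
\[K:=\exp\bigl(3\cdot10^9(\log B)^2\bigr).\]

\begin{theorem}\label{product}
Let $n$ be primitive, and let $M:=\max\{4ka,K\}$. Then
\begin{equation}\label{sylv}
z_j\leq M z_1\cdots z_{j-1}\qquad(j=1,\dots,2k),
\end{equation}
and consequently $n<M^{4^k}$. For odd $n$ the same holds with $M:=4ka$.
\end{theorem}

We need the following special case of the main result of \cite{Mat00}. It is \cite[Thm.~9.4]{BMS06} for two logarithms of rational integers; note that $1.4\cdot30^5\cdot2^{4.5}\cdot\log2<6\cdot10^8$.

\begin{theorem}[Matveev]\label{matveev}
Let $f\geq3$ be an odd integer, and let $u\geq1$ and $v$ be integers. Then
\[\log|f^u2^{-v}-1|>-6\cdot10^8\,(\log f)\bigl(1+\log\max\{u,|v|\}\bigr).\]
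\end{theorem}

Used as it stands, this would only bound $z_j$ by a high power of $f$, which is too weak for (\ref{sylv}). However, a large Fermat prime is so close to a power of two that a direct argument applies.

\begin{lemma}\label{twologs}
Let $f=2^h+1$ with $h\geq1$, let $B\geq16$ be an integer, and let $u,v$ be integers with $1\leq u\leq B$. Then
\[|u\log f-v\log2|\geq\frac1f\exp\bigl(-2.5\cdot10^9(\log B)^2\bigr).\]
\end{lemma}

\begin{proof}
Put $\Lambda:=u\log f-v\log2$. There are two cases.

\begin{enumerate}
\item $2^h\geq4B$.

The number $u\log(1+2^{-h})$ lies between $1/f$ and $1/4$, and it differs from $\Lambda$ by an integer multiple of $\log2$. Since $\log 2>1/2$, we get $|\Lambda|\geq1/f$.

\item $2^h<4B$.

Then $f\leq4B$, so $\log f\leq1.5\log B$. We may assume $|\Lambda|\leq1/2$. This gives $|v|\leq B\log_2(4B)+1\leq B^2$, and hence
\[1+\log\max\{u,|v|\}\leq2.4\log B .\]
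It also gives $|f^u2^{-v}-1|\leq2|\Lambda|$. By Theorem \ref{matveev},
\[\log|\Lambda|>-\log2-2.16\cdot10^9(\log B)^2 ,\]
which is stronger than the claim.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
If $R_j\neq1$, then (\ref{sylv}) follows from Lemma \ref{tail}. By Lemma \ref{fermat}, this covers every index when $n$ is odd.

Let $R_j=1$, and let $f$ be the prime from Lemma \ref{fermat}. Then $k\geq2$, so $B\geq16$. If $z_j\leq2k$, there is nothing to prove. Otherwise Proposition \ref{approx} and Lemma \ref{twologs} give
\[z_j\leq 2kB\,f\exp\bigl(2.5\cdot10^9(\log B)^2\bigr)\leq Kf ,\]
where we used $2k\leq B$. Since $f$ is open, it is one of $z_1,\dots,z_{j-1}$. So (\ref{sylv}) holds in this case too.

Finally, put $P_j:=Mz_1\cdots z_j$. Then $P_0=M$, and (\ref{sylv}) says that $P_j\leq P_{j-1}^2$. Hence
\[n<\prod_{p\mid n}y_p<P_{2k}\leq M^{2^{2k}}.\qedhere\]
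\end{proof}

\section{Proofs of Theorems A, B, C}

The number $K$ still depends on $n$, but so weakly that it can be eliminated.

\begin{corollary}\label{small}
Let $n$ be primitive with $k\geq2$. If $4ka\leq K$, then $\log n<L_k$. This applies in particular when $a\leq\tau(n)$.
\end{corollary}

\begin{proof}
Put $L:=\log n$. For each $p\mid n$ we have $2(e_p+1)\leq4e_p\leq6L$, so $B\leq(6L)^k$. Theorem \ref{product} gives $L<4^k\log K$, and therefore
\begin{equation}\label{final}
\frac{L}{(\log 6L)^2}<3\cdot10^9\,k^2\,4^k .
\end{equation}
For $k\geq2$ we have $\log(6L_k)<29.5+4\log k+1.4k\leq18k$. Hence
\[\frac{L_k}{(\log 6L_k)^2}>\frac{10^{12}}{324}\,k^2\,4^k>3\cdot10^9\,k^2\,4^k .\]
The function $x/(\log6x)^2$ is increasing for $x\geq2$, so (\ref{final}) forces $L<L_k$.

If $a\leq\tau(n)$, then $4ka\leq2^{k+1}\tau(n)=2B\leq K$.
\end{proof}

If $k=1$, then $a=\sigma(n)>\tau(n)$ and $b=n$. So a number with $a\leq\tau(n)$ automatically has $k\geq2$.

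\begin{proof}[Proof of Theorem A]
We have $a/b=\tau(n)/H(n)$, where $H(n)$ is an integer. So $a$ divides $\tau(n)$, and Corollary \ref{small} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Here $b=1$. By (\ref{euler}) we have $a\leq k<2^k\leq\tau(n)$, and Corollary \ref{small} applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
For $k=1$ we have $n<a$. For $k\geq2$, use Theorem \ref{product} if $4ka>K$, and Corollary \ref{small} otherwise. This proves the first assertion.

If $n\geq\exp(L_k)$, then the first assertion and (\ref{euler}) give $n^{4^{-k}}<4ka<4k(k+1)b$. The second assertion follows, because $\gcd(n,\sigma(n))=n/b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mersenne}]
By Theorem A we may assume that $n$ is not primitive. Then $n=2^{\ell-1}(2^\ell-1)m$, where $2^\ell-1$ is prime and $m$ is coprime to $2(2^\ell-1)$. Suppose that $m>1$. The function $H$ is multiplicative, so
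\[\frac{\sigma(m)}m=\frac{\ell\,\tau(m)}{H(n)} .\]
Since $m$ is odd and has $k-2$ prime factors, Theorem \ref{product} gives
\[m<\bigl(4k\ell\,\tau(m)\bigr)^{4^{k-2}}.\]
The divisor bound yields $\tau(m)^{4^{k-2}}\ll_k m^{1/2}$, and hence $m\ll_k\ell^{\,2\cdot4^{k-2}}\leq\ell^{\,4^{k-1}}$.

So each Mersenne prime accounts for only finitely many of these numbers $n$. Conversely, each Mersenne prime gives a harmonic number with two prime factors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
We follow \cite{Wir59,Pol11}. Let $d<n$ be a unitary divisor of $n$ such that all prime factors of $m=n/d$ exceed $2k$. Then
\[1<\frac{\sigma(m)}m<\Bigl(1+\frac1{2k}\Bigr)^k<2 .\]
So $\sigma(m)/m=ad/(b\,\sigma(d))$ is not an integer. The least prime factor of its denominator divides $m$, and it is determined by $a/b$ and $d$. Once its exponent in $n$ is known, we can enlarge $d$ and repeat.

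Thus $n$ is determined by $a/b$, by the set of its prime factors up to $2k$, and by a sequence of $k$ exponents. There are at most $4^k$ such sets. By Theorems A and B, each exponent is at most $2L_k$. For multiply perfect $n$ there are at most $k$ values of $a/b$. For harmonic $n$ the exponents determine $\tau(n)$, and $a/b$ is then fixed by the integer $H(n)<\tau(n)\leq(3L_k)^k$. The two counts are therefore at most
\[k\,4^k(2L_k)^k\qquad\text{and}\qquad4^k(2L_k)^k(3L_k)^k .\qedhere\]
\end{proof}

\end{document}
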